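\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ma}{ma}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\sur}{sur}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
\title[Enumeration of Interval Orders by Dimension]{Maximal Antichains and Enumeration of Interval Orders by Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{interval order, dimension, enumeration, Fishburn numbers, maximal antichain, entropy}
\subjclass[2020]{06A07, 05A16}

\begin{abstract}
Keller and Young enumerated the semiorders by dimension and proposed the same problem for interval orders, whose dimension is unbounded. We solve this problem asymptotically. For every $t\geq3$, the number of unlabeled interval orders with $n$ points and dimension $t$ is $n!\,(c_t+o(1))^n$. The constant $c_t>0$ is given by a variational formula, and as $t\to\infty$,
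\[c_t=\frac{6}{\pi^2}-2^{-(1+o(1))\binom{t-1}{\lfloor t/2\rfloor}}.\]
Almost every interval order on $n$ points has dimension
\[\left\lceil \lg\lg n+\tfrac12\lg\lg\lg n+\tfrac12\lg\tfrac{\pi}{2}+o(1)\right\rceil.\]

Adding $1$ to the last expression gives the maximum dimension of an interval order of height $n$, as well as the dimension of the canonical interval order. These were previously known up to an additive constant. We also show that the maximum dimension attainable with $r$ interval lengths is $(1+o(1))\lg r$, which answers a question of Keller, Trenk, and Young.
\end{abstract}
\maketitle

\section{Background and Motivation}

This article concerns the distribution of dimension among the interval orders on $n$ points. Keller and Young \cite{KY} found this distribution for semiorders, whose dimension is at most $3$. They suggested the corresponding problem for interval orders and expected it to be very hard. We give an asymptotic solution, which is governed by the quantities
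\[\beta_t=\binom{t-1}{\lfloor t/2\rfloor}\qquad\text{and}\qquad
\lambda(n)=\lg\lg n+\tfrac12\lg\lg\lg n+\tfrac12\lg\tfrac\pi2,\]
where $\lg=\log_2$. For every $t\geq 3$ there are $n!\,(c_t+o(1))^n$ interval orders of dimension $t$, and $6/\pi^2-c_t=2^{-(1+o(1))\beta_t}$ (Theorem~\ref{thm:main}). When $t$ grows with $n$, the proportion having dimension at most $t$ drops abruptly at $\lg n\sim2\beta_t$, and we estimate it uniformly beyond that point (Theorem~\ref{thm:distribution}). In particular, almost every interval order has dimension $\lceil\lambda(n)+o(1)\rceil$.

These counts require us to locate sharply the point at which $t$ linear extensions stop being enough. We do so by relating realizers to maximal antichains of the Boolean lattice. This also shows that the maximum dimension of an interval order of height $h$ is $\lceil\lambda(h)+1+o(1)\rceil$ (Theorem~\ref{thm:height}). Since the error terms lie inside the ceilings, both formulas give the exact dimension unless $\lambda$ is close to an integer.

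\subsection*{Interval orders and dimension}

All posets are finite, and $[m]=\{1,\dots,m\}$. A poset is an \emph{interval order} if it has a \emph{representation} by closed intervals $[\ell(x),r(x)]$ in which $x<y$ exactly when $r(x)<\ell(y)$. Its \emph{dimension} is the least number of linear extensions whose intersection is the order, and its \emph{height} is the size of a largest chain. The \emph{canonical interval order} $I_n$ consists of the intervals $[i,j]$ with $i,j\in[n]$ and $i<j$.

Rabinovitch \cite{Rab} proved that semiorders have dimension at most $3$, while Bogart et al.\ \cite{BRT} showed that $\dim(I_n)$ is unbounded. F\"uredi, Hajnal, R\"odl, and Trotter \cite{FHRT} proved that both $\dim(I_n)$ and the maximum dimension at height $n$ are $\lg\lg n+(\frac12+o(1))\lg\lg\lg n$. According to Trotter, as reported in \cite{KTY}, known estimates determine $\dim(I_n)$ with an additive error of at most $5$. The lower bound of \cite{FHRT} comes from the double shift graph, whose chromatic number is controlled by the number of all antichains in a Boolean lattice. We will see that the right quantity is instead the number $\ma(t)$ of \emph{maximal} antichains in the lattice of subsets of $[t]$.

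\begin{thm}[Ilinca and Kahn {\cite[Theorem 1.1(a)]{IK}}]\label{thm:IK}
As $t\to\infty$, we have $\lg\ma(t)=(1+o(1))\beta_t$.
\end{thm}

Stirling's formula connects $\beta_t$ with $\lambda$. If $n\to\infty$ and $t=\lambda(n)+O(1)$, then
\begin{equation}\label{eq:invert}
2\beta_t=(1+o(1))\,2^{t-\lambda(n)}\lg n.
\end{equation}

\subsection*{Minimal representations and enumeration}

Every interval order has exactly one representation whose sets of left endpoints and of right endpoints both equal $[m]$ for some $m$; see \cite{Fish}. This is its \emph{minimal endpoint representation}, and $m$ is its \emph{magnitude}. An unlabeled interval order may therefore be regarded as a multiset of intervals with this property. Let $f_n$ count the unlabeled interval orders on $n$ points, and let $f_n(t)$ count those of dimension at most $t$. Bousquet-M\'elou et al.\ \cite{BCDK} identified the generating function of $f_n$ with a series analyzed by Zagier \cite{Zag}. See also Brightwell and Keller \cite{BK}.

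\begin{thm}[\cite{BCDK,Zag}]\label{thm:zagier}
There is a constant $\kappa>0$ such that $f_n\sim\kappa\, n!\sqrt n\,(6/\pi^2)^n$.
\end{thm}

Thus there is an absolute constant $C\geq1$ such that, with $f_0=1$,
\begin{equation}\label{eq:ratio}
n/C\leq f_n/f_{n-1}\leq Cn\qquad(n\geq1).
\end{equation}
An interval order of dimension at most $2$ is the poset of a permutation avoiding $3412$, so $f_n(2)$ grows only exponentially \cite{MT}. Our results show that factorial growth begins at $t=3$.

\section{Pillars, Maximal Antichains, and Dimension}

We first give a way of building realizers. It combines the three linear extensions used for semiorders in \cite{Rab} with binary splitting and a Sperner family, in the spirit of \cite{FHRT}. The word ``pillar'' comes from a similar device of Davies and McCarty for circle graphs \cite{DM}.

\begin{defn}
A \emph{pillar coloring} of a representation gives each point $x$ a color and a \emph{pillar} in $[\ell(x),r(x)]$, so that incomparable points of the same color have the same pillar.
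\end{defn}

\begin{lem}\label{lem:pillar}
Let $t\geq3$. If a representation of $P$ has a pillar coloring with at most $\beta_t$ colors, then $\dim(P)\leq t$.
\end{lem}

\begin{proof}
Choosing a number in each interval and sorting by these numbers gives a linear extension, however ties are broken. Take the colors to be $\lfloor t/2\rfloor$-element subsets of $[t-1]$, and let $A(x)$ be the color of $x$. For $s\in[t-1]$, form $L_s$ by choosing $r(x)$ if $s\in A(x)$ and $\ell(x)$ otherwise. In a tie, put the points with $s\in A(x)$ last. Form $L_t$ by choosing the pillars and breaking ties in the order opposite to $L_1$.

Let $x$ and $y$ be incomparable. If their colors differ, then $x>y$ in $L_s$ for $s\in A(x)\setminus A(y)$, and $y>x$ in $L_s$ for $s\in A(y)\setminus A(x)$. If their colors agree, then they share a pillar, so $L_1$ and $L_t$ order them oppositely.
\end{proof}

\begin{lem}\label{lem:ruler}
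If some set of fewer than $2^k$ real numbers meets every interval of a representation, then there is a pillar coloring with $k$ colors. Consequently, for $t\geq3$, an interval order of height less than $2^{\beta_t}$ has dimension at most $t$.
\end{lem}

\begin{proof}
List the numbers as $z_1<z_2<\cdots$, and call the exponent of $2$ in $i$ the \emph{level} of $z_i$. Between two numbers of the same level lies one of higher level. Hence each interval contains a unique $z_i$ of highest level. Use it as the pillar and its level as the color. If two intersecting intervals had the same color and different pillars, then one of them would contain a number of higher level, which is impossible.

For the second statement, repeatedly select the least remaining right endpoint and discard the intervals containing it. The selected numbers meet every interval, and the intervals that supply them form a chain. Now apply Lemma~\ref{lem:pillar}.
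\end{proof}

For the opposite direction we use marks, a version of the choice functions of Kierstead and Trotter \cite{KT}.

\begin{defn}
A \emph{$t$-marking} of a representation consists of functions $g_1,\dots,g_t$ with $\ell(x)\leq g_s(x)\leq r(x)$, such that for every ordered pair $(x,y)$ of incomparable points there is an $s$ with $g_s(y)\leq g_s(x)$.
\end{defn}

If $\dim(P)\leq t$, then every representation of $P$ has a $t$-marking. Indeed, given a realizer $L_1,\dots,L_t$, let $g_s(x)=\max\{\ell(y)\colon y\leq x\text{ in }L_s\}$. This number lies in the interval of $x$ and is nondecreasing along $L_s$.

The next lemma is the source of the sharp constant in our results. As in the double shift graph argument, we color endpoints by families of sets. The new observation is that nearly every interval must have a mark in its interior, which cuts the number of colors down to $\ma(t)$. Put
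\[K_t=2^{t+4}\ma(t),\]
so that $K_t=2^{(1+o(1))\beta_t}$ by Theorem~\ref{thm:IK}.

\begin{lem}\label{lem:omit}
Let $K=K_t$. A subposet $Q$ of $I_K$ with $\dim(Q)\leq t$ omits at least $2^{t+2}K$ intervals of $I_K$.
\end{lem}

\begin{proof}
Fix a $t$-marking of $Q$. For $x\in Q$ let
\[A(x)=\{s\colon g_s(x)=r(x)\}\qquad\text{and}\qquad B(x)=\{s\colon g_s(x)>\ell(x)\}.\]
Then $A(x)\subseteq B(x)$. Call $x$ \emph{flat} if $A(x)=B(x)$, that is, if all its marks are endpoints.

Suppose that $x$ and $y$ are flat, $A(x)=A(y)$, and $\ell(x)<\ell(y)<r(x)<r(y)$. Then $g_s(x)<g_s(y)$ for every $s$, a contradiction. Hence the flat intervals with a given value of $A$, viewed as edges on $[K]$, form an outerplanar graph. Such a graph has at most $2K$ edges, so there are at most $2^{t+1}K$ flat intervals.

Color each $v\in[K]$ with the family
\[\mc E_v=\{S\subseteq[t]\colon S\subsetneq B(y)\text{ for some }y\in Q\text{ with }\ell(y)=v\}.\]
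Let $x=[u,v]\in Q$ be an interval that is not flat. Then $A(x)\in\mc E_u$. If $y\in Q$ has $\ell(y)=v$, then some $s$ satisfies $v\leq g_s(y)\leq g_s(x)\leq v$, and so $s\in A(x)\setminus B(y)$. Thus $A(x)\notin\mc E_v$, and $u$ and $v$ have different colors.

We next count the colors. Since $\mc E_v$ is closed under taking subsets, it is determined by the antichain $\mc M_v$ of minimal sets outside it. Every set outside $\mc E_v$ contains a member of $\mc M_v$. Every set in $\mc E_v$ lies in a set $B$ that is maximal among the $B(y)$ with $\ell(y)=v$. Such a $B$ is not in $\mc E_v$, although all its proper subsets are, so $B\in\mc M_v$. Therefore $\mc M_v$ is a maximal antichain, and there are at most $\ma(t)$ colors.

By convexity, at least $\frac K2\bigl(\frac K{\ma(t)}-1\bigr)=(2^{t+3}-\frac12)K$ intervals of $I_K$ have endpoints of the same color. At most $2^{t+1}K$ of these belong to $Q$.
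\end{proof}

\begin{thm}\label{thm:height}
Let $d(h)$ be the maximum dimension of an interval order of height at most $h$. For every $\eps>0$ and all sufficiently large $h$,
\[\lceil\lambda(h)+1-\eps\rceil\leq\dim(I_h)\leq d(h)\leq\lceil\lambda(h)+1+\eps\rceil.\]
\end{thm}

\begin{proof}
The middle inequality is immediate. If $t=\lceil\lambda(h)+1+\eps\rceil$, then $h<2^{\beta_t}$ by \eqref{eq:invert}, and Lemma~\ref{lem:ruler} applies. If $t=\lceil\lambda(h)+1-\eps\rceil-1$, then $\beta_t\leq(2^{-\eps}+o(1))\lg h$, so $h\geq K_t$. Lemma~\ref{lem:omit} then gives $\dim(I_h)>t$.
\end{proof}

\section{The Distribution of Dimension}

In this section, interval orders are unlabeled and are identified with their minimal endpoint representations. Implied constants are absolute. We need two facts about a typical interval order.

\begin{lem}\label{lem:typical}
Let $P$ be a uniformly random interval order on $n$ points.
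\begin{enumerate}
\item The magnitude of $P$ is less than $n/3$ with probability $e^{-\Omega(n)}$.
\item For each integer $L\in[n]$, the expected number of points $x$ with $r(x)-\ell(x)<L$ is $O(L\ln(en/L))$.
\end{enumerate}
\end{lem}

\begin{proof}
An order of magnitude less than $n/3$ is a multiset of $n$ intervals taken from a set of at most $n^2/18+n/6$ intervals. There are $O((en/18)^n)$ such multisets. Since $e/18<6/(e\pi^2)$, the first statement follows from Theorem~\ref{thm:zagier}.

By \eqref{eq:ratio}, the number of orders with exactly $n-s$ distinct intervals is at most $\binom{n-1}{s}f_{n-s}\leq f_nC^s/s!$. So the expected number of repetitions is $O(1)$. For the second statement, it therefore suffices to count distinct intervals in orders of magnitude $m\geq n/3$.

Fix $m$ and $[i,j]$, and take an order of magnitude $m$ containing $[i,j]$. Delete one copy of this interval. Put $a=1$ if $i$ is no longer a left endpoint and $a=0$ otherwise. Define $b$ in the same way for the right endpoint $j$. If $a=1$, add any of the $m+1-i$ intervals $[i,j']$. If $b=1$, add any of the $j$ intervals $[i',j]$. The result has magnitude $m$ and $n-1+a+b$ points. Given $a$ and $b$, it determines the original order and the choices made, because the added intervals are exactly those using a restored endpoint.

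Let $f_{n,m}$ count the orders with $n$ points and magnitude $m$. Since $m\leq n$, the number of them containing $[i,j]$ is at most
\[\sum_{a,b\in\{0,1\}}\frac{f_{n-1+a+b,m}}{(m+1-i)^aj^b}\leq\frac{n^2f_{n-1,m}+2nf_{n,m}+f_{n+1,m}}{(m+1-i)j}.\]
By \eqref{eq:ratio}, the numerators on the right sum over $m$ to $O(nf_n)$. Also $(m+1-i)+j>m$, so for $n/3\leq m\leq n$,
\[\sum_{0\leq j-i<L}\frac1{(m+1-i)j}\leq\frac1m\sum_{0\leq j-i<L}\left(\frac1j+\frac1{m+1-i}\right)\leq\frac6n\sum_{j=1}^n\frac{\min(j,L)}j.\]
The last sum is at most $L\ln(en/L)$, which completes the proof.
\end{proof}

An order of small dimension misses many intervals, so it can be enlarged reversibly in many ways. This limits the number of such orders.

\begin{lem}\label{lem:upper}
There is a constant $c>0$ such that, if $K=K_t$ and $n\geq6K$, then
\[f_n(t)/f_n\leq\exp\bigl(2^{t+3}K\ln K-\lfloor cn/\ma(t)\rfloor\bigr)+e^{-\Omega(n)}.\]
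\end{lem}

\begin{proof}
The last term accounts for magnitudes below $n/3$. For each $m\geq n/3$, fix blocks $X_1<Y_1<\dots<X_K<Y_K$ in $[m]$, each having $\lfloor m/(2K)\rfloor\geq n/(12K)$ elements. Let $P$ have magnitude $m$ and dimension at most $t$. Call $[u,v]\in I_K$ \emph{occupied} if $P$ has an interval $[i,j]$ with $(i,j)\in X_u\times Y_v$. The occupied intervals form a poset isomorphic to a subposet of $P$. By Lemma~\ref{lem:omit}, there is a set $Z$ of $2^{t+2}K$ unoccupied intervals. The number of possibilities for $Z$ is at most $\exp(2^{t+3}K\ln K)$.

Fix $Z$, and let $N_Z$ count the orders on $n$ points, of magnitude at least $n/3$, in which all of $Z$ is unoccupied. The boxes $X_u\times Y_v$ with $[u,v]\in Z$ contain at least
\[2^{t+2}K\left(\frac n{12K}\right)^2=\frac{n^2}{576\ma(t)}\]
intervals. Put $c=1/(1152eC)$ and $k=\lfloor cn/\ma(t)\rfloor$, where we may assume $k\geq1$. Add any $k$ of these intervals to $P$. The magnitude is unchanged, so the result determines the boxes, and hence both $P$ and the added intervals. Therefore
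\[N_Z\left(\frac{n^2}{576\ma(t)k}\right)^k\leq f_{n+k}\leq(2Cn)^kf_n,\]
which gives $N_Z\leq e^{-k}f_n$.
\end{proof}

For a matching bound, we remove short intervals from a typical order and then restore the endpoints that were lost.

\begin{lem}\label{lem:lower}
For all sufficiently large $t$ and all $n$,
\[f_n(t)/f_n\geq\exp\bigl(-O(n\beta_t^2\,2^{-\beta_t})\bigr).\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ruler}, we may assume $n\geq2^{\beta_t}$. Let $h=2^{\beta_t-5}$ and $L=\lceil n/h\rceil$. For $m\leq n$, call an interval $[i,j]$ with endpoints in $[m]$ \emph{allowed} if
\begin{enumerate}
\item it contains a multiple of $L$, or
\item $2^{s-1}<i\leq2^s\leq j<2^{s+1}$ for some integer $s\geq0$, or
\item its mirror image $[m+1-j,m+1-i]$ is of the second kind.
\end{enumerate}
There are at most $h$ multiples of $L$ in $[m]$, so the first kind has a pillar coloring with $\beta_t-4$ colors. For the second kind, use the pillar $2^s$ and color by the parity of $s$. The third kind takes two more colors. By Lemma~\ref{lem:pillar}, every multiset of allowed intervals has dimension at most $t$.

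Each $j\in[m]$ is the right endpoint of at least $j/4$ allowed intervals, and each $i\in[m]$ is the left endpoint of at least $(m+1-i)/4$. In particular, at least $m^2/8$ intervals are allowed. Every interval of length at least $L$ is allowed.

Let $k=\lceil C'(n/h)\ln h\rceil$ for a large constant $C'$. For large $t$ we have $k\leq n/4$. By Lemma~\ref{lem:typical} and Markov's inequality, at least half of the orders on $n-k$ points have magnitude at least $n/6$ and at most $k$ points whose intervals are not allowed. For some $d\leq k$, at least $f_{n-k}/(2k+2)$ of them have exactly $d$ such points.

Take one of these orders and delete those $d$ points. Suppose that $u$ integers cease to be left endpoints and $v$ cease to be right endpoints, so that $u,v\leq d$. Restore each of these endpoints with its own new allowed interval. This can be done in at least $u!\,v!/4^{u+v}$ ways. Then add a set of $w=k+d-u-v$ allowed intervals. Since $0\leq w\leq 2k$ and at least $n^2/288$ intervals are allowed, this can be done in at least $(n/288)^w$ ways. The result has $n$ points and dimension at most $t$.

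Write $M=k\ln(n/k)$. We have $u!\geq n^u(k/(en))^k$, and likewise for $v$. Hence the number of ways to carry out the construction from a given order is at least $n^{k+d}e^{-O(M)}$.

To reverse the construction, we specify the $k+d$ added points, which of the three roles each played, and the multiset of deleted intervals. The number of possibilities is at most
\[\binom n{k+d}3^{k+d}\binom{n^2+d}d\leq n^de^{O(M)}.\]
It follows from this and \eqref{eq:ratio} that $f_n(t)\geq f_{n-k}n^ke^{-O(M)}\geq f_ne^{-O(M)}$. Finally, $M=O((n/h)\ln^2h)$.
\end{proof}

\begin{thm}\label{thm:distribution}
For every $\eps\in(0,1)$, the following hold for all sufficiently large $t$ and all $n$.
\begin{enumerate}
\item If $\lg n\leq(2-\eps)\beta_t$, then $f_n(t)/f_n\geq1-\eps$.
\item If $\lg n\geq(2+\eps)\beta_t$, then
\[\exp\bigl(-n\,2^{-(1-\eps)\beta_t}\bigr)\leq f_n(t)/f_n\leq\exp\bigl(-n\,2^{-(1+\eps)\beta_t}\bigr).\]
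\end{enumerate}
\end{thm}

\begin{proof}
A chain contains at most $\sqrt n$ intervals of length at least $\lceil\sqrt n\,\rceil$. By Lemma~\ref{lem:typical}, the expected height of a random interval order is therefore $O(\sqrt n\ln(en))$. In the first case, the height is at least $2^{\beta_t}$ with probability $O(\beta_t2^{-\eps\beta_t/2})$, and Lemma~\ref{lem:ruler} finishes the argument.

In the second case, the lower bound follows from Lemma~\ref{lem:lower}. For the upper bound, Theorem~\ref{thm:IK} gives $2^{t+3}K_t\ln K_t=2^{(1+o(1))\beta_t}$, whereas
\[cn/\ma(t)=n\,2^{-(1+o(1))\beta_t}\geq2^{(1+\eps-o(1))\beta_t}.\]
The bound of Lemma~\ref{lem:upper} is thus $\exp(-n\,2^{-(1+o(1))\beta_t})$, uniformly in $n$.
\end{proof}

\begin{cor}\label{cor:typical}
For every $\eps>0$, the proportion of interval orders $P$ on $n$ points that satisfy
\[\lceil\lambda(n)-\eps\rceil\leq\dim(P)\leq\lceil\lambda(n)+\eps\rceil\]
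tends to $1$ as $n\to\infty$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:distribution} with an arbitrarily small parameter. By \eqref{eq:invert}, its first case holds for $t=\lceil\lambda(n)+\eps\rceil$ and its second for $t=\lceil\lambda(n)-\eps\rceil-1$.
\end{proof}

\section{Enumeration of Interval Orders of Fixed Dimension}

It remains to show that $(f_n(t)/n!)^{1/n}$ converges for each fixed $t$ and to identify the limit. The argument applies to any class $\mc C$ of interval orders that is closed under isomorphism and taking subposets. Describing large interval orders by probability measures on intervals is due to Janson \cite{Jan}. Counting a class by maximizing entropy over its limit objects is modeled on the theorem of Hatami, Janson, and Szegedy for graphs \cite{HJS}. Their entropy measures a term of order $n^2$ in the logarithm of the count, and we need the term of order $n$.

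For $a,b\geq0$, define
\[\eta(a,b)=\inf\{-a\ln x-b\ln y\colon x,y>0,\ e^{-x}+e^{-y}>1\}.\]
This function is symmetric, positively homogeneous, concave, and upper semicontinuous, and $\eta(a,0)=-\infty$ for $a>0$. Taking $x=a/b$ and $y=e^{-x}$ gives
\begin{equation}\label{eq:eta}
\eta(a,b)\leq a-a\ln(a/b)\qquad(a\geq b>0).
\end{equation}

\begin{defn}
A \emph{profile} is a probability measure $\mu$ on $\Delta=\{(\ell,r)\colon0\leq\ell\leq r\leq1\}$ whose marginals $\mu_1,\mu_2$ have densities $p,q$ with $p+q=2$. It is \emph{admissible} for $\mc C$ if any finite number of independent samples from $\mu$ almost surely represent a member of $\mc C$. For a finite partition $\mc W$ of $[0,1]$ into intervals, called \emph{windows}, put
\[\MI_{\mc W}(\mu)=\sum_{W,W'\in\mc W}\mu(W\times W')\ln\frac{\mu(W\times W')}{\mu_1(W)\mu_2(W')}.\]
The mutual information of $\mu$ is $\MI(\mu)=\sup_{\mc W}\MI_{\mc W}(\mu)$, and we set
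\[\Phi(\mu)=\int_0^1\eta(p(s),q(s))\,ds-\MI(\mu).\]
\end{defn}

We use the standard facts that $\MI_{\mc W}$ increases under refinement and that $\MI(\mu)$ is the relative entropy of $\mu$ with respect to $\mu_1\times\mu_2$. In particular, $\mu$ has a density if $\MI(\mu)<\infty$.

Consider a linear order on a set of labeled left and right endpoints. A \emph{run} is a maximal block of consecutive endpoints of the same kind. The \emph{run pattern} is the sequence of runs, each viewed as an unordered set. In a representation with distinct endpoints, the $i$th left run and the $i$th right run correspond to the endpoint $i$ of the minimal endpoint representation. Thus the run pattern and the labeled interval order determine each other.

Run patterns have exponential generating function
\[\frac{e^{x+y}}{1-(e^x-1)(e^y-1)}=\frac1{e^{-x}+e^{-y}-1}.\]
So whenever $x,y>0$ and $e^{-x}+e^{-y}>1$, the number of run patterns on $a$ left and $b$ right endpoints is at most
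\begin{equation}\label{eq:patterns}
\frac{a!\,b!\,x^{-a}y^{-b}}{e^{-x}+e^{-y}-1}.
\end{equation}
Call a pattern \emph{closed} if it starts with a left run and ends with a right run. The number of closed patterns is $F(a,b)=\sum_k\sur(a,k)\sur(b,k)$, where $\sur(a,k)$ counts the surjections from $[a]$ to $[k]$. For $A,B>0$, let
\[\psi(A,B)=A\ln(A/e)+B\ln(B/e)+\eta(A,B).\]
By \eqref{eq:eta},
\begin{equation}\label{eq:psi}
\psi(A,B)\leq(A+B)\ln\min(A,B).
\end{equation}

\begin{lem}\label{lem:patterns}
For every $\eps>0$ there is an $R$ with the following property. If $A,B\geq R$ are real and $a\geq A-A^{2/3}$ and $b\geq B-B^{2/3}$ are integers, then
\[\ln F(a,b)\geq\psi(A,B)-\eps(A+B).\]
\end{lem}

\begin{proof}
Assume $A\geq B$, and let $B\to\infty$. First suppose $A/B\geq4/\eps$, and take $k=\lceil B-B^{2/3}\rceil$. We have $\sur(a,k)\geq k!\,k^{a-k}\geq k^ae^{-k}$, and likewise for $b$. Hence
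\[\ln F(a,b)\geq(a+b)\ln k-2k\geq(A+B)(\ln B-o(1))-2B,\]
and \eqref{eq:psi} gives the result.

Now suppose $A/B<4/\eps$. Let $U$ and $V$ be Poisson variables with parameters $x$ and $y$, conditioned to be positive. Along the curve $(e^x-1)(e^y-1)=1$, the ratio $\E U/\E V$ equals $1$ at $x=\ln2$ and tends to infinity with $x$. We can therefore choose $(x,y)$ on a compact part of the curve, depending only on $\eps$, with $\E U/\E V=A/B$.

Let $k=\lfloor(1-B^{-1/4})A/\E U\rfloor$. The sum of $k$ independent copies of $U$ equals $a'$ with probability
\[\frac{\sur(a',k)\,x^{a'}}{a'!\,(e^x-1)^k}.\]
By Chebyshev's inequality, this is $\Omega(k^{-1/2})$ for some $a'=k\E U+O(\sqrt k)$. Choose $b'$ in the same way for $V$. Both $A-a'$ and $B-b'$ are positive and of order $B^{3/4}$, so $a'\leq a$ and $b'\leq b$. As $\sur$ is nondecreasing in its first argument,
\[F(a,b)\geq\Omega(1/k)\,a'!\,b'!\,x^{-a'}y^{-b'}.\]
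The point $(x,y)$ is on the boundary of the region defining $\eta$, so $-A\ln x-B\ln y\geq\eta(A,B)$. Stirling's formula now gives $\ln F(a,b)\geq\psi(A,B)-o(B)$.
\end{proof}

Let $N_n$ be the number of members of $\mc C$ with ground set $[n]$.

\begin{lem}\label{lem:varupper}
If $\gamma=\limsup_n\frac1n\ln(N_n/n!^2)>-\infty$, then some admissible profile $\mu$ has $\Phi(\mu)\geq\gamma$.
\end{lem}

\begin{proof}
Since $N_n\leq(2n)!$, the number $\gamma$ is finite. Represent each labeled $P\in\mc C$ on $n$ points using the distinct endpoints $i/(2n)$, $i\in[2n]$. Let $\mu_P$ be the uniform measure on its intervals. The probability measures on $\Delta$ form a compact space in the weak topology. Hence there is a measure $\mu$ such that, for every neighborhood of $\mu$, the upper limit remains $\gamma$ when we count only those $P$ with $\mu_P$ in that neighborhood.

In particular, $\mu$ is a limit of measures $\mu_P$ with $n\to\infty$, so it is a profile. The probability that $k$ samples from $\mu_P$ fail to represent a member of $\mc C$ is at most $\binom k2/n$. The boundary of this event requires two samples to share an endpoint, so it is null for $\mu^k$. Thus $\mu$ is admissible.

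Fix a partition $\mc W$ and, for each window $W$, a point $(x_W,y_W)$ in the region defining $\eta$. An order $P$ is determined by the rectangle $W\times W'$ containing each of its intervals, together with the run pattern in each window. Suppose that $n_{WW'}$ intervals lie in $W\times W'$, and that $W$ contains $a_W$ left and $b_W$ right endpoints. By \eqref{eq:patterns}, the number of such orders is at most a constant times
\[\frac{n!}{\prod_{W,W'}n_{WW'}!}\prod_Wa_W!\,b_W!\,x_W^{-a_W}y_W^{-b_W}.\]
There are polynomially many arrays $(n_{WW'})$, and shrinking the neighborhood forces $n_{WW'}/n$ arbitrarily close to $\mu(W\times W')$. Applying Stirling's formula and then optimizing the points $(x_W,y_W)$ yields
\[\gamma\leq\sum_W\eta(\mu_1(W),\mu_2(W))-\MI_{\mc W}(\mu).\]
Now take nested partitions with mesh tending to $0$ and $\MI_{\mc W}(\mu)\to\MI(\mu)$. The averages of $p$ and $q$ over the windows converge almost everywhere to $p$ and $q$. Since $\eta$ is upper semicontinuous and bounded above on the segment $a+b=2$, Fatou's lemma gives $\gamma\leq\Phi(\mu)$.
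\end{proof}

The converse must produce orders that lie exactly in $\mc C$, although the support of an admissible profile may have empty interior. We sample from the profile and then rearrange endpoints locally without leaving its support.

\begin{lem}\label{lem:varlower}
Every admissible profile $\mu$ satisfies $\liminf_n\frac1n\ln(N_n/n!^2)\geq\Phi(\mu)$.
\end{lem}

\begin{proof}
We may assume $\Phi(\mu)>-\infty$. Then $\mu$ has a density $\rho$, and $p,q>0$ almost everywhere. Any finitely many points of the support of $\mu$ with distinct coordinates represent a member of $\mc C$, because small perturbations do not change the order. Fix $\eps>0$ and a large $R$ as in Lemma~\ref{lem:patterns}. We take $n$ large in terms of $R$ and $\mu$, and implied constants depend only on $\mu$.

\emph{Windows.} For an interval $W$, put $A_W=n\mu_1(W)$ and $B_W=n\mu_2(W)$. Moving from left to right, end a window whenever $\min(A_W,B_W)$ reaches $R$. There may be a final \emph{leftover} window with a smaller minimum. There are at most $n/R+1$ windows, and their mesh tends to $0$ because $p,q>0$ almost everywhere. By Jensen's inequality,
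\begin{equation}\label{eq:jensen}
\sum_W\eta(A_W,B_W)\geq n\int_0^1\eta(p,q).
\end{equation}
Let $T=\lceil2Re^R\rceil$, and call $W$ \emph{big} if $A_W+B_W>T$. By \eqref{eq:eta}, we always have $\eta(A_W,B_W)\leq A_W+B_W$, and for a big window we have $\eta(A_W,B_W)\leq(1-R/2)(A_W+B_W)$. Since $\sum_W(A_W+B_W)=2n$, it follows from \eqref{eq:jensen} that the big windows contribute $O(n/R)$ to this sum. The leftover window contributes $o(n)$.

Divide each window into $2T$ \emph{slots} of equal length. Call $W\times W'$ \emph{full} if every product of a slot of $W$ and a slot of $W'$ has positive $\mu$-measure. We claim that the rectangles that are not full have total $\mu$-measure $o(1)$. Let $\chi$ be the indicator function of $\{\rho>0\}$. As the mesh tends to $0$, the function obtained by averaging $\chi$ over each rectangle converges to $\chi$ in $L^1$. On a rectangle that is not full, this average is at most $1-(2T)^{-2}$. These rectangles therefore meet $\{\rho>0\}$ in a set of area $o(1)$, and the claim follows by absolute continuity.

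\emph{A random order.} Sample $n$ labeled intervals independently from $\mu$, and let $\alpha$ record the rectangle containing each one. Let $a_W$ and $b_W$ be the numbers of left and right endpoints in $W$. Call $W$ \emph{free} if all of the following hold:
\begin{enumerate}
\item it is neither big nor leftover;
\item $|a_W-A_W|\leq A_W^{2/3}$ and $|b_W-B_W|\leq B_W^{2/3}$;
\item every sample with an endpoint in $W$ lies in a full rectangle.
\end{enumerate}
By Chebyshev's inequality, a window satisfying the first condition violates the second with probability at most $2R^{-1/3}$. The expected number of windows violating the third is $o(n)$. Therefore
\begin{equation}\label{eq:notfree}
\E\sum_{W\text{ not free}}(A_W+B_W)=O(nR^{-1/3}).
\end{equation}
A free window contains at least $(1-R^{-1/3})(A_W+B_W)$ endpoints. So the expected number of endpoints outside free windows is also $O(nR^{-1/3})$.

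In each free window, independently choose a uniformly random closed run pattern on its endpoints, and let $\sigma$ record these patterns. A free window has at most $2T$ endpoints, so we can assign them distinct slots in an order that realizes its pattern. By fullness, we may replace the samples by points of the support of $\mu$, with distinct coordinates, that respect $\alpha$ and the assigned slots. These represent a random labeled order $P\in\mc C$.

\emph{The entropy of the choices.} Write $H$ for Shannon entropy, with natural logarithms. We have
\[H(\alpha)\geq-\sum_WA_W\ln\frac{A_W}n-\sum_WB_W\ln\frac{B_W}n-n\MI(\mu).\]
Lemma~\ref{lem:patterns}, \eqref{eq:psi}, and \eqref{eq:notfree} give
\[H(\sigma\mid\alpha)=\E\sum_{W\text{ free}}\ln F(a_W,b_W)\geq\sum_W\psi(A_W,B_W)-2\eps n-O(nR^{-1/3}\ln R).\]
Adding these bounds and using \eqref{eq:jensen}, we obtain
\begin{equation}\label{eq:entropy}
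H(\alpha,\sigma)\geq2n\ln(n/e)+n\Phi(\mu)-2\eps n-O(nR^{-1/3}\ln R).
\end{equation}

\emph{Recovering the choices.} We supplement $P$ with two lists. The first gives the number of endpoints in each window, and it has entropy $O(nR^{-1}\ln R)$. The second gives a number $j(z)$ for each labeled endpoint $z$. If $z$ lies in a free window, then $j(z)=0$. Otherwise, $j(z)$ is the number of windows from the one in which the run of $z$ begins to the one containing $z$, inclusive.

The order $P$ determines the run pattern. The first list then shows how many endpoints of each run lie in each window, and the second locates every endpoint outside the free windows. Since the patterns in free windows are closed, a run meets at most one free window. This locates the remaining endpoints. Thus $P$ and the two lists determine $\alpha$ and $\sigma$.

If $j(z)\geq s+2$ with $s\geq1$, then the $s$ windows just before that of $z$ contain no endpoint of the other kind. By independence of the other $n-1$ samples, this has probability at most $e^{-sR(n-1)/n}\leq e^{-sR/2}$. Hence $\E\sum_zj(z)=O(nR^{-1/3})$. A nonnegative integer random variable with mean $\theta$ has entropy at most $(1+\theta)\ln(1+\theta)-\theta\ln\theta$, which is concave in $\theta$. So the second list has entropy $O(nR^{-1/3}\ln R)$.

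It follows that
\[\ln N_n\geq H(P)\geq H(\alpha,\sigma)-O(nR^{-1/3}\ln R).\]
Combine this with \eqref{eq:entropy}, and let $n\to\infty$, then $R\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{thm}\label{thm:variational}
Let $\mc C$ be a class of interval orders closed under isomorphism and taking subposets, and let $f_n(\mc C)$ count its unlabeled members on $n$ points. Then
\[\lim_{n\to\infty}\bigl(f_n(\mc C)/n!\bigr)^{1/n}=\sup_\mu e^{\Phi(\mu)},\]
where $\mu$ ranges over the admissible profiles and an empty supremum is $0$.
\end{thm}

\begin{proof}
Call the supremum $c$. Lemmas~\ref{lem:varupper} and \ref{lem:varlower} show that $(N_n/n!^2)^{1/n}\to c$. Clearly $f_n(\mc C)\geq N_n/n!$. An order without repeated intervals in its minimal endpoint representation has no nontrivial automorphism, so $\mc C$ has at most $N_k/k!$ such unlabeled members on $k$ points. Every member arises from one of these by repeating intervals. Hence, for any $c'>c$,
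\[f_n(\mc C)\leq\sum_k\binom nk\frac{N_k}{k!}=O\Bigl(n!\sum_{k\leq n}\frac{(c')^k}{(n-k)!}\Bigr)=O\bigl(n!\,(c')^n\bigr).\qedhere\]
\end{proof}

We can now state the enumeration by dimension.

\begin{thm}\label{thm:main}
For $t\geq3$, let $c_t$ be the supremum of $e^{\Phi(\mu)}$ over the profiles whose finite samples almost surely have dimension at most $t$. The number of unlabeled interval orders with $n$ points and dimension exactly $t$ is
\[n!\,(c_t+o(1))^n,\]
and the same holds for dimension at most $t$. Moreover, $1/12\leq c_t<6/\pi^2$, and as $t\to\infty$,
\[\frac6{\pi^2}-c_t=2^{-(1+o(1))\beta_t}.\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:variational} gives the formula for $f_n(t)$. Deleting a point lowers dimension by at most $1$, so there is an interval order $Q$ of dimension exactly $t$. Placing $Q$ above an arbitrary interval order of dimension at most $t$ shows that at least $f_{n-|Q|}(t)$ orders have dimension exactly $t$. This proves the formula in that case as well.

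Letting $n\to\infty$ in Theorem~\ref{thm:distribution} and using Theorem~\ref{thm:zagier}, we find that $-\ln(\pi^2c_t/6)=2^{-(1+o(1))\beta_t}$. This gives the last assertion. Since $c_t$ is nondecreasing, it also gives $c_t<6/\pi^2$ for every $t$.

It remains to bound $c_3$. For $i\in\mathbb Z$, let $w_i=2^{-|i|}/3$, and divide $(0,1)$ into consecutive intervals $J_i$ of length $(w_{i-1}+w_i)/2$. Let $\mu$ spread mass $w_i$ uniformly over $J_i\times J_{i+1}$. Give a sample in this rectangle the common endpoint of $J_i$ and $J_{i+1}$ as its pillar and the parity of $i$ as its color. Since $\beta_3=2$, Lemma~\ref{lem:pillar} shows that finite samples almost surely have dimension at most $3$.

Here $\{p,q\}=\{4/3,2/3\}$ almost everywhere, and $\MI(\mu)=-\sum w_i\ln w_i=\ln3+\frac43\ln2$. In the region defining $\eta$ we have $x^2y/2\leq(e^x-1)(e^y-1)<1$, so $\eta(4/3,2/3)\geq-\frac23\ln2$. Thus $\Phi(\mu)\geq-\ln12$.
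\end{proof}

\section{Conclusion}

\subsection*{Interval Lengths}

Let $D(r)$ be the maximum dimension of an interval order that can be represented with at most $r$ distinct lengths. Keller, Trenk, and Young \cite{KTY} asked for the growth rate of $D(r)$. They recorded a quadratic upper bound and, in view of the canonical interval orders, expected that $D(r)=O(\lg\lg r)$. Bir\'o and Wan \cite{BW} obtained further bounds for restricted lengths. Pillars and markings answer the question, and the growth is exponentially faster than was expected.

\begin{thm}
For $r\geq3$, we have $\lg r\leq D(r)\leq\lg r+\frac12\lg\lg r+O(1)$.
\end{thm}

\begin{proof}
For each positive length $a$ in a representation, choose a translate of $a\mathbb Z$ that avoids all endpoints, and color its members alternately with two new colors. Each interval of length $a$ contains exactly one member, which supplies its pillar and its color. Intervals of length $0$ need only one color. By Lemma~\ref{lem:pillar}, $D(r)\leq t$ whenever $\beta_t\geq2r$, which gives the upper bound.

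For the lower bound, fix $t$. Given a $t$-marking of a family $P$ of intervals and a real number $z$, let $\mc D(P,z)$ consist of all subsets of the sets $\{s\colon g_s(y)>z\}$, where $y\in P$ contains $z$. We construct a finite family $P_k$ with at most $k$ lengths and a finite set $Z_k$ of reals, such that every $t$-marking of $P_k$ has $|\mc D(P_k,z)|\geq k$ for some $z\in Z_k$.

Start with $P_0=\emptyset$ and $Z_0=\{0\}$. Given $(P_k,Z_k)$, place $2^{2^t}+1$ translates of it in pairwise disjoint closed intervals, and let $\Lambda$ exceed the diameter of their union. Let $Z_{k+1}$ be the union of the translates of $Z_k$. Let $P_{k+1}$ consist of the translates of $P_k$ and the intervals $[z-\Lambda,z]$ for $z\in Z_{k+1}$.

Consider a $t$-marking of $P_{k+1}$. By induction and the pigeonhole principle, there are two translates $P'$ and $P''$, with corresponding points $z'<z''$ of $Z_{k+1}$, for which $\mc D(P',z')=\mc D(P'',z'')$ has size at least $k$. Put $x=[z''-\Lambda,z'']$ and $S=\{s\colon g_s(x)>z'\}$. If $y\in P''$ contains $z''$, then some $s$ satisfies
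\[z'<\ell(y)\leq g_s(y)\leq g_s(x)\leq z''.\]
This $s$ belongs to $S$ but not to $\{s\colon g_s(y)>z''\}$. Hence $S\notin\mc D(P'',z'')=\mc D(P',z')$. Since $x$ contains $z'$, the family $\mc D(P_{k+1},z')$ contains $S$ as well as $\mc D(P',z')$. This completes the induction.

As $[t]$ has only $2^t$ subsets, $P_{2^t+1}$ has no $t$-marking, and its dimension exceeds $t$. Taking $t=\lceil\lg r\rceil-1$ finishes the proof.
\end{proof}

\subsection*{Open Questions}

Theorem~\ref{thm:main} characterizes $c_t$ but does not evaluate it in closed form, and it leaves the subexponential factors undetermined. It would be especially interesting to find $c_3$ and the profiles that attain it. Our estimates show that $c_t<c_{t+1}$ for large $t$, and we expect this to hold for all $t\geq3$.

Theorem~\ref{thm:distribution} does not describe the transition at $\lg n\sim2\beta_t$. How wide is the range of $n$ in which two dimensions both occur with substantial probability?

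Finally, suppose that $n$ is large and $\lambda(n)$ stays away from the integers. By Corollary~\ref{cor:typical} and Theorem~\ref{thm:height}, the maximum dimension of an interval order on $n$ points is either the typical value $\lceil\lambda(n)\rceil$ or one more. We do not know which.

\begin{thebibliography}{99}

\bibitem{BW} C. Bir\'o and S. Wan, Dimension bounds on classes of interval orders with restricted representation, arXiv:2111.00089.

\bibitem{BRT} K. P. Bogart, I. Rabinovitch, and W. T. Trotter, A bound on the dimension of interval orders, \emph{J. Combin. Theory Ser. A} 21 (1976), 319--328.

\bibitem{BCDK} M. Bousquet-M\'elou, A. Claesson, M. Dukes, and S. Kitaev, $(2+2)$-free posets, ascent sequences and pattern avoiding permutations, \emph{J. Combin. Theory Ser. A} 117 (2010), 884--909.

\bibitem{BK} G. Brightwell and M. T. Keller, Asymptotic enumeration of labelled interval orders, arXiv:1111.6766.

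\bibitem{DM} J. Davies and R. McCarty, Circle graphs are quadratically $\chi$-bounded, \emph{Bull. Lond. Math. Soc.} 53 (2021), 673--679.

\bibitem{Fish} P. C. Fishburn, \emph{Interval Orders and Interval Graphs}, Wiley, New York, 1985.

\bibitem{FHRT} Z. F\"uredi, P. Hajnal, V. R\"odl, and W. T. Trotter, Interval orders and shift graphs, in \emph{Sets, Graphs and Numbers}, Colloq. Math. Soc. J\'anos Bolyai 60, 1991, 297--313.

\bibitem{HJS} H. Hatami, S. Janson, and B. Szegedy, Graph properties, graph limits and entropy, arXiv:1312.5626.

\bibitem{IK} L. Ilinca and J. Kahn, Counting maximal antichains and independent sets, \emph{Order} 30 (2013), 427--435; arXiv:1202.4427.

\bibitem{Jan} S. Janson, Limits of interval orders and semiorders, arXiv:1104.1264.

\bibitem{KTY} M. T. Keller, A. N. Trenk, and S. J. Young, Dimension of restricted classes of interval orders, arXiv:2004.08294.

\bibitem{KY} M. T. Keller and S. J. Young, Hereditary semiorders and enumeration of semiorders by dimension, arXiv:1801.00501.

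\bibitem{KT} H. A. Kierstead and W. T. Trotter, Interval orders and dimension, \emph{Discrete Math.} 213 (2000), 179--188.

\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{Rab} I. Rabinovitch, The dimension of semiorders, \emph{J. Combin. Theory Ser. A} 25 (1978), 50--61.

\bibitem{Zag} D. Zagier, Vassiliev invariants and a strange identity related to the Dedekind eta-function, \emph{Topology} 40 (2001), 945--960.

\end{thebibliography}
\end{document}
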